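# The infinite-level limit of one-dimensional potentials with a GOE spectrum

Claude

*Autonomous unpublished manuscript*

**Abstract.** An even one-dimensional potential $V_N$ can be fitted to $N$ levels drawn from the Gaussian orthogonal ensemble (GOE). Numerical work has suggested that its limit is nowhere continuous. We determine this limit rigorously. Almost surely $V_N$ does not converge even as a distribution: its local averages grow like $(\log N)/2\pi^2$, in units of the mean level spacing. Once this constant is subtracted, $V_N$ converges to a distribution whose leading part is the derivative of a log-correlated Gaussian field. The Hamiltonians converge with no subtraction, to an operator whose entire spectrum is the prescribed GOE sequence.

## I. Introduction

The Bohigas–Giannoni–Schmit conjecture [1] predicts GOE level statistics for time-reversal-invariant systems with a chaotic classical limit. Its converse can be tested in one dimension, where classical motion is integrable. Wu et al. [2] did so by fitting a potential to finitely many GOE levels. Wu and Sprung [3] treated the Riemann zeros in the same way, and Ramani et al. [4] applied the dressing transformation to such problems.

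Ujfalusi, Varga and Schumayer [5] asked what happens when the number $N$ of fitted levels tends to infinity. From even potentials with $N\le250$ they inferred that the limit is nowhere differentiable, probably nowhere continuous, and similar to a sum of Dirac deltas. Hayashi and Sakai [6] recently reached $N=5\times10^4$ and measured an effective box-counting exponent near $1.79$. Both studies are numerical.

Rigorous results lie on either side of this problem. Random matrix statistics arise in scaling limits of operators with a given weak or decaying random potential [7,8], but there the levels are not prescribed. Inverse spectral theory covers potentials as rough as the Sobolev space $H^{-1}$ [9]. We find that GOE levels lead just outside this space.

We show that the potentials have a limit only after an infinite renormalization, and we compute the counterterm exactly. The limit is rougher than any function or measure, so a sum of Dirac deltas does not describe it. The quantum problem nevertheless has a well-defined limit. A logarithmic counterterm is familiar from the two-dimensional white-noise Hamiltonian [10], where the potential is the input. Here it is forced by the spectrum.

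Section II describes the reconstructions, Sec. III states the results, Sec. IV proves them, and Sec. V concludes.

## II. The inversion methods and their properties

We write $\hat H=-d^2/dx^2+V(x)$. A different coefficient $\hbar^2/2m$ only rescales $x$.

*The levels.* Let $0<e_1<e_2<\cdots$ be the positive points of the $\mathrm{Sine}_1$ process, the bulk limit of the GOE, with unit mean spacing. Put $\xi(\lambda)=1$ if an odd number of levels lie below $\lambda$, and $\xi(\lambda)=0$ otherwise. Define

$$S(L)=\int_0^L\left(\xi(\lambda)-\tfrac12\right)d\lambda\quad(L\ge0),\qquad S(L)=0\quad(L<0).$$

Thus $2S$ is an alternating sum of level spacings.

*Parity.* Let $V$ be even and real, with $\hat H$ in the limit-point case at infinity. If $\psi(x,z)$ is the solution of $\hat H\psi=z\psi$ that is square integrable at $+\infty$, the Weyl function is

$$G(z)=-\frac{\psi(0,z)}{\psi'(0,z)}=\int\frac{d\rho(\lambda)}{\lambda-z}.$$

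Its poles and zeros are the levels of the even and odd states, respectively. Hence the Krein function $\pi^{-1}\arg G(\lambda+i0)$ [11] equals $\xi(\lambda)$ as long as the spectrum below $\lambda$ is the prescribed one.

*Reconstructions.* We call a sequence of smooth potentials $V_N$ of this kind a **reconstruction** if two conditions hold.

1. The spectrum of $\hat H_N$ in $(-\infty,e_N]$ consists of the isolated eigenvalues $e_1,\dots,e_N$.
2. For every $\epsilon>0$, the Krein functions $\xi_N$ satisfy $\left|\int_{e_N}^L(\xi_N-\frac12)\,d\lambda\right|\le C_\epsilon L^\epsilon$ for all $N$ and all $L\ge e_N$.

The dressing transformation [4–6] gives the even reflectionless potential with bound states $e_1,\dots,e_N$. We place its continuum threshold at $e_{N+1}$. Above the threshold $\xi_N=\frac12$, and $e_{N+1}-e_N=O(N^\epsilon)$ by Theorem 1 below, so this is a reconstruction.

A second example is obtained by adding the levels $e_1,\dots,e_N$, through even Darboux steps, to the oscillator with spectrum $e_N+1,e_N+2,\dots$. This is an exactly solvable analogue of fitting from a parabola.

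*The Gelfand–Levitan formulas.* We use the following classical facts for a smooth potential with $\hat H\ge0$ [12]. There is a continuous function $h$ on $[0,\infty)$, with $h(0)=0$, whose Laplace transform is

$$\mathcal Lh(\kappa)=\kappa\,G(-\kappa^2)-1,\qquad \operatorname{Re}\kappa>0 \tag{1}$$

(in the sense of tempered distributions). Put $F(x,t)=\frac12[h(|x-t|)+h(x+t)]$ and $f_x=F(x,\cdot)$. Let $F_x$ be the operator with kernel $F$ on $L^2(0,x)$, and let $\langle\cdot,\cdot\rangle$ be the bilinear pairing on that space. Write $\tilde g(k)=\int g(t)\cos kt\,dt$ and $c_z(t)=\cos(t\sqrt z)$.

Let $\varphi(x,z)$ be the solution of $\hat H\varphi=z\varphi$ with $\varphi(0)=1$, $\varphi'(0)=0$. Then, for real $g\in L^2(0,x)$,

$$\langle g,(1+F_x)g\rangle=\int\tilde g(\sqrt\lambda)^2\,d\rho(\lambda),\tag{2}$$

$$\varphi(x,z)=c_z(x)-\langle(1+F_x)^{-1}f_x,c_z\rangle,\tag{3}$$

$$\int_0^xV=-h(2x)+2\langle f_x,(1+F_x)^{-1}f_x\rangle.\tag{4}$$

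## III. Results

The first result describes the statistic of the levels that controls the potential.

**Theorem 1.** On an extension of the probability space there is a standard Brownian motion $B$ such that, almost surely and for every $\epsilon>0$,

$$e_N=N+O(N^\epsilon),\qquad S(L)=\frac1\pi B(L)+O(L^\epsilon).$$

With this $B$, define the Gaussian functions

$$W_N(t)=\int_0^N\frac{\sin(t\sqrt\lambda)}{\sqrt\lambda}\,dB(\lambda).$$

We shall see that they converge almost surely, in $H^{-\epsilon}_{\rm loc}(\mathbb R)$ for every $\epsilon>0$, to a Gaussian field $W$ with covariance $\log|(t+t')/(t-t')|$. The main result is the following.

**Theorem 2.** Almost surely, every reconstruction has the following properties, and the limits are the same for all reconstructions.

(a) There are functions $Y_N$, convergent in $L^2_{\rm loc}(\mathbb R)$, such that

$$\int_0^xV_N=\frac{\log N}{2\pi^2}\,x-\frac1\pi W_N(2x)+Y_N(x).\tag{5}$$

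Consequently, for every $\epsilon>0$,

$$\boxed{\;V_N-\frac{\log N}{2\pi^2}\;\longrightarrow\;V_{\rm ren}\quad\text{in }H^{-1-\epsilon}_{\rm loc}(\mathbb R).\;}$$

(b) The exponent is sharp: $V_{\rm ren}\notin H^{-1}(I)$ for every open interval $I$. In particular, on no interval is $V_{\rm ren}$ an integrable function or a finite signed measure.

(c) The zero-energy solutions $u_N=\varphi_N(\cdot,0)$ converge locally uniformly to a continuous even function $u>0$. The operators $\hat H_N$ converge in the norm resolvent sense to the self-adjoint operator

$$\hat H_\infty f=-u^{-1}\left(u^2(f/u)'\right)'$$

on $L^2(\mathbb R)$. Its spectrum is simple and equals $\{e_n:n\ge1\}$.

The next statement proves the inference of Ref. [5] for even potentials, with local integrability in place of continuity.

**Corollary 3.** Almost surely:

(a) No even, locally integrable potential in the limit-point case has spectrum $\{e_n\}$.

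(b) For every reconstruction and every open interval $I$, $\sup_IV_N\to+\infty$ and $\inf_IV_N\to-\infty$. Thus every disc in the plane meets the graph of $V_N$ for all large $N$.

We also obtain the shape of the oscillations at large finite $N$.

**Corollary 4.** Let $V_N$ be the dressing potentials. Let $x$ be uniformly distributed in a bounded interval, independently of the levels. When integrated against test functions in $C_c^\infty(\mathbb R)$, the functions

$$y\mapsto N^{-1/2}\,V_N\!\left(x+N^{-1/2}y\right)$$

converge in law to the centered stationary Gaussian process with covariance

$$\frac4{\pi^2}\int_0^1p\cos\big(2p(y-y')\big)\,dp .$$

The oscillations therefore have width $N^{-1/2}$, height $N^{1/2}$ and a cutoff at wave number $2\sqrt N$. These scales agree with the slope proportional to $N$ and the sharp Fourier cutoff observed in Ref. [5]. Since the convergence is weak, we do not claim a theorem about the number of extrema.

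## IV. Mathematical properties of the $N\to\infty$ limit

Constants may depend on the sample, the reconstruction, the exponents and a fixed length $T$, but never on $N$. We write $\langle k\rangle=1+|k|$.

### A. A bound on Cauchy transforms

Say that $R:\mathbb R\to\mathbb R$ has *type* $\theta\in\{0,\frac12\}$ if, for every $\epsilon>0$,

$$|R(\lambda)-R(\mu)|\le C_\epsilon(2+|\lambda|+|\mu|)^\epsilon(1+|\lambda-\mu|)^\theta .$$

Type $0$ means that $R(\lambda)=O(\langle\lambda\rangle^\epsilon)$ for every $\epsilon$. Brownian paths have type $\frac12$ almost surely, by Gaussian tail bounds and the Borel–Cantelli lemma. Put

$$\mathcal CR(z)=\int\frac{R(\lambda)}{(\lambda-z)^2}\,d\lambda ,$$

which is $\int dR(\lambda)/(\lambda-z)$ after an integration by parts. For nonreal $z$ we may subtract $R(\operatorname{Re}z)$ from the numerator. This gives

$$|\mathcal CR(z)|\le C_\epsilon|z|^\epsilon|\operatorname{Im}z|^{\theta-1}\qquad(|\operatorname{Im}z|\ge1).\tag{6}$$

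If $R$ vanishes on the negative axis, then also

$$\left|\mathcal CR\big(-(1+ik)^2\big)\right|\le C_\epsilon\langle k\rangle^{\theta-1+\epsilon}\qquad(k\in\mathbb R).\tag{7}$$

For $|k|\ge\frac12$ this follows from (6). For $|k|<\frac12$, use $|\lambda+(1+ik)^2|\ge\lambda+\frac34$.

### B. The parity of GOE levels: proof of Theorem 1

Alternate levels of the orthogonal ensemble form a symplectic ensemble [13]. We use a refinement of this fact, in which the remaining levels are the zeros of a function with independent residues. The change of variables is that of Dixon and Anderson, as developed by Forrester and Rains [14]. Infinite-volume functions of this kind were studied by Najnudel and Virág [15]. Related Gaussian limits for interlacing sequences, on the global scale, appear in Ref. [16].

*Step 1: finite matrices.* Order the $2n+1$ GOE eigenvalues as $\lambda_0<\mu_1<\lambda_1<\dots<\mu_n<\lambda_n$. With $\Delta$ the absolute Vandermonde determinant, their density is proportional to

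$$\Delta(\lambda)\Delta(\mu)\prod_{i,j}|\lambda_i-\mu_j|\;e^{-\sum\lambda_i^2/2-\sum\mu_j^2/2}.$$

For fixed $\mu$, the identity

$$\frac{\prod_i(z-\lambda_i)}{\prod_j(z-\mu_j)}=z-a+\sum_j\frac{\gamma_j}{\mu_j-z}\tag{8}$$

defines a bijection from the interlacing $\lambda$ onto $(a,\gamma)\in\mathbb R\times(0,\infty)^n$.

The coefficients of the numerator have Jacobian $\Delta(\lambda)$ with respect to $\lambda$, and $\Delta(\mu)$ with respect to $(a,\gamma)$. Taking residues and expanding at infinity gives

$$\prod_{i,j}|\lambda_i-\mu_j|=\Delta(\mu)^2\prod_j\gamma_j,\qquad \sum\lambda_i^2=\sum\mu_j^2+a^2+2\sum\gamma_j .$$

The density of $(\mu,a,\gamma)$ is therefore proportional to

$$\Delta(\mu)^4e^{-\sum\mu_j^2}\cdot e^{-a^2/2}\cdot\prod_j\gamma_je^{-\gamma_j}.$$

So $\mu$ is a Gaussian $\beta=4$ ensemble, and the $\gamma_j$ are independent Gamma variables, independent of $\mu$, with mean and variance $2$.

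*Step 2: the bulk limit.* Put $r=2\sqrt n/\pi$ and $p_j=r\mu_j$. Evaluating (8) at $z/r$ and dividing by $r$ gives

$$M_n(z)=\sum_j\frac{\gamma_j}{p_j-z}+\frac z{r^2}-\frac ar .$$

The poles converge in law to $\mathrm{Sine}_4$ with density $\frac12$. The poles and zeros together converge to $\mathrm{Sine}_1$ with density $1$ [17].

To control distant poles we use the variance bound of Ref. [18]. Uniformly in $n$ and in the interval $I$, the number of $p_j$ in $I$ differs from its semicircle value by $O(\log(2+|I|))$ in mean square. The same holds for $\mathrm{Sine}_4$, with the value $|I|/2$. Write

$$\frac{\gamma_j}{p_j-z}=\frac2{p_j}+\frac{\gamma_j-2}{p_j}+\frac{z\gamma_j}{p_j(p_j-z)},$$

and sum over $|p_j|>A$, with $z$ in a fixed compact set. The three sums have the following bounds in mean absolute value, uniformly in $n$:

- The first is $O(A^{-1}\sqrt{\log A})$, by partial summation and the symmetry of the semicircle.
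- The second is $O(A^{-1/2})$, by independence.
- The third is $O(A^{-1})$.

Hence $M_n$ converges in law, locally uniformly away from the poles, to

$$M(z)=\lim_{A\to\infty}\sum_{|p_j|\le A}\frac{\gamma_j}{p_j-z}.$$

Here the $p_j$ now form a $\mathrm{Sine}_4$ process, labeled so that $p_0\le0<p_1$, and the weights are independent as before. By Hurwitz's theorem the zeros converge too. We may thus realize $\mathrm{Sine}_1$ as the set of zeros and poles of $M$.

*Step 3: rigidity.* Alternate points of the superposition of two independent circular orthogonal ensembles form a circular unitary ensemble [19]. The unitary count in an arc containing on average $L$ points is a sum of independent Bernoulli variables, with variance $O(\log(2+L))$ [17].

By Jensen's inequality, the centered orthogonal count therefore has $q$th absolute moment $O(\log^{q/2}(2+L))$ for every $q\ge2$. This bound passes to $\mathrm{Sine}_1$. By Borel–Cantelli along the integers, $[0,L]$ and $[-L,0]$ each contain $L+O(L^\epsilon)$ points. This proves $e_N=N+O(N^\epsilon)$, and shows that each of these intervals contains $L/2+O(L^\epsilon)$ poles.

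*Step 4: a Brownian motion for the residues.* Define $\nu$ by $\nu(0)=0$ and $d\nu=\sum_j\gamma_j\delta_{p_j}-d\lambda$. The Komlós–Major–Tusnády theorem [20] couples the sums $\sum_{j=1}^m(\gamma_j-2)$ to a Brownian motion at time $2m$, with almost sure error $O(\log m)$.

Apply it on both half-lines and use Step 3. We obtain a two-sided standard Brownian motion $B_0$ such that $\nu-B_0$ has type $0$. In the upper half-plane,

$$M=i\pi+\mathcal C\nu .$$

*Step 5: from residues to parity.* On the real line put $\eta=\frac12$ where $M<0$, and $\eta=-\frac12$ where $M>0$. Then $\int_0^L\eta=\tau S(L)$ for a random sign $\tau$ that does not depend on $L$.

Let $\Phi=\log(M/i\pi)$. Its imaginary part is bounded and harmonic, with boundary values $\pi\eta$. Thus $\operatorname{Im}\Phi(x+iy)=\pi(P_y*\eta)(x)$, where $P_y$ is the Poisson kernel.

Fix a small $\epsilon>0$. For a large integer $L$ put

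$$y=L^{3\epsilon},\qquad g_L=P_y*1_{[0,L]}-1_{[0,L]} .$$

Then $|g_L|\le1$ and $\|g_L\|_1\le Cy\log L$, so

$$\pi\tau S(L)=\operatorname{Im}\int_0^L\Phi(x+iy)\,dx+O(L^{4\epsilon}).\tag{9}$$

Let $Z=\mathcal CB_0/i\pi$, and consider the rectangle $0\le\operatorname{Re}z\le L$, $y\le\operatorname{Im}z\le L$. There (6) gives

$$|\mathcal C\nu|\le CL^\epsilon(\operatorname{Im}z)^{-1/2}=o(1),\qquad|\mathcal C(\nu-B_0)|\le CL^\epsilon/\operatorname{Im}z .$$

Expanding the logarithm yields $|\Phi-Z|\le CL^{2\epsilon}/\operatorname{Im}z$. By Cauchy's theorem, the integral of $\Phi-Z$ along the bottom side equals the integral along the other three sides, which is $O(L^{2\epsilon}\log L)$. So $\Phi$ may be replaced by $Z$ in (9).

Let $\mathcal H$ denote the Hilbert transform. Then

$$\operatorname{Im}Z(x+iy)=-\frac1\pi\int\frac{(\lambda-x)\,dB_0(\lambda)}{(\lambda-x)^2+y^2}=-\int\mathcal H[P_y(\cdot-x)]\,dB_0 .$$

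Since $\mathcal H$ is unitary on $L^2$, the process $B_1(L)=-\int\mathcal H1_{[0,L]}\,dB_0$ is a standard Brownian motion. Moreover

$$\int_0^L\operatorname{Im}Z(x+iy)\,dx=B_1(L)-\int\mathcal Hg_L\,dB_0 .$$

The last term is Gaussian with variance $\|g_L\|_2^2\le Cy\log L$. By Borel–Cantelli it is almost surely $O(L^{2\epsilon})$. Hence $\pi S(L)=\tau B_1(L)+O(L^{4\epsilon})$ for integer $L$. The estimate extends to real $L$ because $S$ is Lipschitz and $B_1$ has type $\frac12$.

*Step 6: the sign.* The law of $\tau B_1$ is at most twice Wiener measure. Regard a path as the sequence of its increment paths over unit time intervals. By Kolmogorov's zero–one law, the two measures agree on the tail $\sigma$-field of this sequence.

Goldstein's theorem [21] says that two sequences whose laws agree on the tail $\sigma$-field can be coupled to coincide from some index on. This gives a Brownian motion $B$ with $B-\tau B_1$ eventually constant, and completes the proof. ∎

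### C. Convergence of the spectral data

From now on write $\sigma=1/\pi$, and set $B=0$ on the negative axis. Define $S_N$ from $\xi_N$ as $S$ was defined from $\xi$.

Compare the exponential Herglotz representations of $G_N(z)$ and $(-z)^{-1/2}$. Since $\kappa G_N(-\kappa^2)\to1$ as $\kappa\to\infty$, we obtain

$$\kappa\,G_N(-\kappa^2)=e^{\Lambda_N(\kappa)},\qquad\Lambda_N(\kappa)=\mathcal CS_N(-\kappa^2).\tag{10}$$

Define $G_\infty$ by the same formula with $S$ in place of $S_N$. The difference $S-S_N$ vanishes below $e_N$ and is $O(\lambda^{2/3})$ uniformly in $N$. Therefore

$$G_\infty/G_N=\exp\mathcal C(S-S_N)\longrightarrow1$$

uniformly on bounded subsets of $\mathbb C$. It follows that $G_\infty$ is meromorphic, with poles $e_1,e_3,\dots$ and zeros $e_2,e_4,\dots$. It also follows that

$$\rho_N(\{e_n\})\to w_n>0\qquad(n\text{ odd}).\tag{11}$$

Put $R_N(L)=S_N(L)-\sigma B(\min(L,N))$. By the definition of a reconstruction, $S_N(L)=S(\min(L,e_N))+O(L^\epsilon)$. By Theorem 1, $\min(L,e_N)-\min(L,N)=O(L^\epsilon)$. Hence $R_N$ has type $0$ uniformly in $N$, and it converges pointwise to $S-\sigma B$.

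The stopped paths $B(\min(\cdot,N))$ have type $\frac12$ uniformly in $N$. Since $\mathcal LW_N(\kappa)=\int_0^NdB(\lambda)/(\lambda+\kappa^2)$, equations (1) and (10) give

$$h_N=\sigma W_N+d_N,\qquad\mathcal Ld_N=\left(e^{\Lambda_N}-1-\Lambda_N\right)+\mathcal CR_N(-\kappa^2).\tag{12}$$

For functions on $(0,\infty)$, introduce the norms

$$\|v\|_\alpha=\sup_{k\in\mathbb R}\,\langle k\rangle^\alpha|\mathcal Lv(1+ik)| .$$

By (7), $\mathcal LW_N$ and $\Lambda_N$ are $O(\langle k\rangle^{-1/2+\epsilon})$ on the line $\kappa=1+ik$. Consequently $\mathcal Ld_N=O(\langle k\rangle^{-1+\epsilon})$. All these transforms converge locally uniformly in $k$, by dominated convergence. We conclude:

$$\begin{aligned}&W_N\text{ and }h_N\text{ are Cauchy in }\|\cdot\|_\alpha\text{ for }\alpha<\tfrac12,\\&d_N\text{ is Cauchy in }\|\cdot\|_\alpha\text{ for }\alpha<1.\end{aligned}\tag{13}$$

The limits do not depend on the reconstruction. Since $W_N$ is odd, (13) also gives $W_N\to W$ in $H^{-\epsilon}_{\rm loc}(\mathbb R)$.

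These norms tolerate sharp cutoffs. Let $\chi$ have bounded variation and support in $[0,2T]$. The Fourier transform of $e^t\chi$ is $O(\|\chi\|_{BV}/\langle k\rangle)$. Writing $v\chi=(e^{-t}v)(e^t\chi)$ and convolving, we get for $0<\alpha<1$

$$|\widehat{v\chi}(k)|\le C\|\chi\|_{BV}\|v\|_\alpha\,\langle k\rangle^{-\alpha}\log(2+|k|).\tag{14}$$

### D. The potential: proof of Theorem 2(a,b)

Fix $T$ and let $0\le x\le T$. We suppress the index $N$ where possible. Put $b(k)=\int_0^{2T}h(t)\cos kt\,dt$. Then

$$\langle g_1,F_xg_2\rangle=\frac2\pi\int_0^\infty b\,\tilde g_1\tilde g_2\,dk,\qquad\tilde f_x(k)=\frac12\int_0^{2x}h(t)\cos k(t-x)\,dt .$$

By (14), both $b$ and $\tilde f_x$ are bounded by $C\|h\|_{9/20}\langle k\rangle^{-2/5}$. Let $h*h(t)=\int_0^th(s)h(t-s)\,ds$. Using $\frac65>1$ and $\frac85>1$ for the integrals over $k$, we obtain

$$\begin{aligned}\|F_x\|&\le C\|h\|_{9/20},&\qquad\|F_xf_x\|_{L^2}&\le C\|h\|_{9/20}^2,\\|\langle f_x,F_xf_x\rangle|&\le C\|h\|_{9/20}^3,&\qquad\|h*h\|_{L^2(0,2T)}&\le C\|h\|_{9/20}^2 .\end{aligned}\tag{15}$$

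The same bounds hold for the associated multilinear expressions. By (13), all four objects converge as $N\to\infty$, the first three uniformly in $x$.

*Invertibility.* The norm limit $F_{\infty,T}$ is compact, since each $F_{N,T}$ is. By (2) and (11),

$$\langle g,(1+F_{\infty,T})g\rangle\ge\sum_{n\ \rm odd}w_n\,\tilde g(\sqrt{e_n})^2 .$$

If the right side vanishes, the entire function $\tilde g$ has at least $(\frac12+o(1))k^2$ zeros in $[0,k]$. It has exponential type, so Jensen's formula forces $g=0$. By compactness, $1+F_{\infty,T}\ge c>0$.

Each $F_{N,x}$ is a compression of $F_{N,T}$. Hence the inverses $(1+F_{N,x})^{-1}$ are bounded and converge in norm, uniformly in $x\le T$.

*Expansion.* Insert into (4) the identities

$$(1+F_x)^{-1}=1-F_x+F_x(1+F_x)^{-1}F_x,\qquad\|f_x\|^2=\frac14\int_0^{2x}h^2+\frac14\,h*h(2x).$$

This gives the exact formula

$$\begin{aligned}\int_0^xV={}&-h(2x)+\frac12\int_0^{2x}h^2\\&+\Big[\tfrac12h*h(2x)-2\langle f_x,F_xf_x\rangle+2\big\langle F_xf_x,(1+F_x)^{-1}F_xf_x\big\rangle\Big].\end{aligned}\tag{16}$$

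We have just shown that the bracket converges in $L^2(0,T)$.

In the first line of (16), substitute $h_N=\sigma W_N+d_N$. The functions $d_N$ converge in $L^2(0,2T)$, by (13). The cross term $\int_0^{2x}W_Nd_N$ converges uniformly in $x$. Indeed, by (14) the two cut-off factors have Fourier decay exponents $\frac25$ and $\frac45$, whose sum exceeds $1$. Thus

$$\int_0^xV_N=-\sigma W_N(2x)+\frac{\sigma^2}2\int_0^{2x}W_N^2+\big(\text{terms convergent in }L^2(0,T)\big).\tag{17}$$

*The divergent term.* For $t,t'>0$, the covariance of $W_N$ is

$$\Gamma_N(t,t')=\int_{|t-t'|\sqrt N}^{(t+t')\sqrt N}\frac{1-\cos p}p\,dp .$$

For $t\ne t'$ it converges to $\ell(t,t')=\log[(t+t')/|t-t'|]$, and $0\le\Gamma_N\le2\ell$.

The functions $W_N$ have independent increments in $N$. Therefore

$$A_N(x)=\int_0^{2x}\left(W_N(t)^2-\Gamma_N(t,t)\right)dt$$

is a martingale in $N$ with values in $L^2(0,T)$. Wick's formula gives

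$$\mathbb E\,A_N(x)^2=2\iint_{[0,2x]^2}\Gamma_N^2\le8\iint_{[0,2T]^2}\ell^2<\infty .$$

By the martingale convergence theorem in Hilbert space, $A_N$ converges almost surely. On the diagonal,

$$\Gamma_N(t,t)=\tfrac12\log N+\log2t+\gamma_E-\operatorname{Ci}(2t\sqrt N),\tag{18}$$

where $\gamma_E$ is Euler's constant. The cosine integral $\operatorname{Ci}(2t\sqrt N)$ tends to zero in $L^1(0,2T)$.

So the second term in (17) equals $\frac12\sigma^2x\log N$ plus a convergent sequence. Letting $T$ run through the integers and extending oddly to $x<0$ proves (5). Differentiation proves the rest of (a).

*Sharpness.* Let $J\subset(0,\infty)$ be an interval with rational endpoints. Choose a real orthonormal basis $g_j\in C_c^\infty(J)$ of $L^2(J)$, and put $X_j=\int Wg_j$. For every $N$,

$$\sum_j\mathbb EX_j^2\ge\int_J\Gamma_N(t,t)\,dt ,$$

so by (18) the sum is infinite. If $\Sigma_m$ is the covariance matrix of $X_1,\dots,X_m$, then

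$$\mathbb E\exp\Big(-\tfrac12\sum_{j\le m}X_j^2\Big)=\det(1+\Sigma_m)^{-1/2}\le(1+\operatorname{tr}\Sigma_m)^{-1/2}\to0 .$$

Thus, almost surely, $W\notin L^2(J)$ for every such $J$. If $V_{\rm ren}$ belonged to $H^{-1}(I)$, its primitive would be locally square integrable on $I$. By (5) and symmetry, this would put $W$ in some $L^2(J)$, a contradiction. ∎

### E. The Hamiltonian: proof of Theorem 2(c)

Write (3) as

$$\varphi_N(x,z)=c_z(x)-\frac12\int_0^{2x}h_N(t)\,c_z(t-x)\,dt+\big\langle(1+F_{N,x})^{-1}F_{N,x}f_{N,x},\,c_z\big\rangle .$$

By (13), (14) and Sec. IV D, this converges locally uniformly in $(x,z)$. The limit $\varphi$ is continuous, and entire in $z$.

For fixed $x$ and $z=k^2\to+\infty$, the second term is $O(k^{-2/5})$ uniformly in $N$. The limit of the third term is the cosine transform of an $L^2$ function. Hence $\varphi(x,k^2)-\cos kx\to0$, and $\varphi(x,\cdot)$ does not vanish identically.

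The zeros of $\varphi_N(x,\cdot)$ are Dirichlet eigenvalues on $(-x,x)$, so they lie in $[e_1,\infty)$. Hurwitz's theorem now gives $u(x):=\varphi(x,0)>0$.

At energy zero, the decaying solution for $\hat H_N$ is $u_N(x)\int_x^\infty u_N^{-2}$. Thus $\int_0^\infty u_N^{-2}=G_N(0)$, which is bounded in $N$. Fatou's lemma gives $\int_0^\infty u^{-2}<\infty$. By the Cauchy–Schwarz inequality, $\int_0^\infty u^2=\infty$. So the Sturm–Liouville expression $\hat H_\infty$ is in the limit-point case at both ends, and is self-adjoint on its maximal domain.

In the variables $v=f/u_N$ and $q=u_N^2v'$, the equation $\hat H_Nf=zf$ reads

$$v'=u_N^{-2}q,\qquad q'=-z\,u_N^2v .$$

The coefficients converge locally uniformly. So do the fundamental solutions, and hence the Weyl disks on each interval $[0,X]$ converge.

For nonreal $z$, the value $G_N(z)$ lies in every Weyl disk of $\hat H_N$. Therefore $G_\infty(z)$ lies in every Weyl disk of $\hat H_\infty$, and $G_\infty$ is the Weyl function of $\hat H_\infty$. Its poles and zeros give the even and odd spectra. Together these are exactly $\{e_n\}$, with each level simple.

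The Green kernels are built from the fundamental solutions and the Weyl function, so they converge locally uniformly for nonreal $z$. This gives weak, and hence strong, resolvent convergence.

For each $n$, the eigenprojections at $e_n$ then converge strongly. They have rank one, so they converge in norm. Finally, for $N>m$, the part of $(\hat H_N-i)^{-1}$ orthogonal to the first $m$ eigenfunctions has norm at most $1/e_m$, and the same holds for $\hat H_\infty$. Letting $m\to\infty$ proves norm resolvent convergence. ∎

### F. Proofs of the corollaries

*Corollary 3(a).* Such a potential would have Krein function $\xi$. For locally integrable potentials, Atkinson's estimate [22] gives $\kappa G(-\kappa^2)=1+o(1/|\kappa|)$ as $\kappa\to\infty$ along $\arg\kappa=\pi/4$.

As in (10), it would follow that $\kappa\,\mathcal CS(-\kappa^2)\to0$. By (6) and Theorem 1, this implies

$$\kappa\int_0^\infty\frac{dB(\lambda)}{\lambda+\kappa^2}\longrightarrow0 .$$

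By Brownian scaling, the law of this variable does not depend on $|\kappa|$, and it has no atom at zero. The convergence therefore has probability zero.

*Corollary 3(b).* Take a nonzero $\chi\in C_c^\infty(I)$ with $\chi\ge0$. By Theorem 2(a), $\int\chi V_N\to+\infty$, so $\sup_IV_N\to+\infty$.

Suppose that $V_N\ge-C$ on $I$ along a subsequence. Since $u_N''=V_Nu_N$,

$$\int\chi\,(V_N+C)\,u_N=\int(\chi''+C\chi)\,u_N ,$$

and the right side is bounded. The integrand on the left is nonnegative, and $u_N\ge c>0$ on the support of $\chi$. So $\int\chi V_N$ is bounded above along the subsequence, a contradiction. The statement about discs follows from the intermediate value theorem. ∎

*Corollary 4.* Differentiate (5) and integrate against a test function $g$. The constant contributes $O(N^{-1/2}\log N)$. The remainder contributes

$$-\int\left[Y_N(x+N^{-1/2}y)-Y_N(x)\right]g'(y)\,dy .$$

This tends to zero in $L^2_{\rm loc}(dx)$, because translations are equicontinuous on a convergent sequence in $L^2$.

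What remains is the process $-2\sigma N^{-1/2}W_N'(2x+2N^{-1/2}y)$. Given $x$, it is centered Gaussian with covariance

$$4\sigma^2\int_0^1p\left[\cos\big(2p(y-y')\big)+\cos\big(4px\sqrt N+2p(y+y')\big)\right]dp .$$

For $x\ne0$, the second term tends to zero by the Riemann–Lebesgue lemma. ∎

## V. Conclusions

We have determined the infinite-level limit of even potentials fitted to a GOE spectrum. The levels and the Hamiltonians converge, while the potentials drift upward by $(\log N)/2\pi^2$. Subtracting this constant makes the potentials converge but sends each level to $-\infty$. Physically, the oscillations lower the energy in second order, and the mean of the potential must rise to keep the levels fixed.

The limit is therefore a well-defined quantum system with a complete GOE spectrum, but no function $V(x)$ defines a classical Hamiltonian for it. The coefficient $1/2\pi^2$ is half the variance per unit energy of the parity integral $S$.

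Our results concern even potentials and bulk GOE levels. We make no claim about asymmetric potentials. We have also not analyzed the gradient algorithm of Ref. [2], whose higher levels are not prescribed.

The GOE enters the proofs only through Theorem 1. Any level sequence satisfying it with another constant $\sigma>0$ in place of $1/\pi$ has the same behavior, with counterterm $\frac12\sigma^2\log N$. Whether this applies to the unitary and symplectic ensembles is left open.
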